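\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Diam}{{\rm Diam}}
\newcommand{\Riem}{{\rm Riem}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\db}{\overline{\partial}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Small energy estimates for K\"ahler-Einstein metrics and the topology of holomorphic slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Chen and Donaldson's paper \cite{CD2}, which bounds the curvature of a polarised K\"ahler-Einstein metric on a ball of small energy. As in their work, the task is to show that certain flat cones do not occur as limits. They do this by proving that a complex structure is rigid. Here we cut the approximating manifolds by complex submanifolds transverse to the singular set of the cone, and compute one Chern number of the slice in two ways.

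The manifolds considered always satisfy the following conditions.
\begin{itemize}
\item $(M,g)$ is compact, connected and K\"ahler, of complex dimension $n$, and $\Ric=\lambda g$ for a constant $\lambda\geq 0$.
\item The diameter of $M$ is at most $D$.
\item The K\"ahler form $\omega$ has periods in $2\pi\bZ$.
\end{itemize}
The last condition gives $\Vol(M)\geq (2\pi)^{n}/n!$. So the theorems of Bishop-Gromov and Myers give
\begin{equation}\label{basic}
\Vol\, B(x,r)\geq \kappa(n,D)\, r^{2n}\quad (r\leq D),\qquad \lambda\,\Diam(M)^{2}\leq (2n-1)\pi^{2}.
\end{equation}
Bishop's inequality bounds the diameter from below, so $\lambda$ is bounded too.

For $r\leq\Diam(M)$ the normalised energy is the scale invariant quantity\footnote{This is the definition in \cite{CD1}. Where it is recalled in the arXiv version of \cite{CD2}, the exponent is misprinted as $2-n$.}
$$ E(x,r)=r^{4-2n}\int_{B(x,r)}|\Riem|^{2}. $$

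\begin{thm}[Chen-Donaldson]
There are $\epsilon_{0},K>0$, depending only on $n$ and $D$, such that $E(x,r)\leq\epsilon_{0}$ implies $|\Riem|\leq Kr^{-2}$ throughout $B(x,r/2)$.
\end{thm}

The volume estimate and the approximate monotonicity of $E$ in \cite{CD2} are consequences of this statement, and their deduction is unchanged.

To describe the cones in question, let $1\leq q\leq n$ and put $m=n-q$. If $q\geq2$, let $Y=S^{2q-1}/\Gamma$, where $\Gamma\subset U(q)$ is a non-trivial finite group acting freely on the sphere. If $q=1$, let $Y$ be a circle of length less than $2\pi$. In both cases
$$ \Theta=\Vol(Y)/\Vol(S^{2q-1})\quad\mbox{satisfies}\quad 0<\Theta<1 . $$
We call $X=\bC^{m}\times C(Y)$ a {\it model cone}. Its smooth part is a flat K\"ahler manifold, which contains $Y$ as the unit cross-section of $\{0\}\times C(Y)$. We write $T$ for the flat complex vector bundle $TX|_{Y}$.

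A {\it blow-up sequence} is a sequence of based manifolds $(M_{i},l_{i}^{2}g_{i},p_{i})$, where the $(M_{i},g_{i})$ satisfy our conditions with fixed $n,D$, and $l_{i}\to\infty$. It has {\it vanishing energy} if, in the rescaled metrics, $\int_{B(p_{i},R)}|\Riem|^{2}\to0$ for each $R$. Theorem 1 will be reduced to the next statement, which contains Theorem 2 of \cite{CD2}.

\begin{thm}
If a blow-up sequence converges to a model cone in the based Gromov-Hausdorff sense, then $q\leq2$ and the sequence does not have vanishing energy.
\end{thm}

For every $q$, the obstruction comes from the following form of the Gauss-Bonnet theorem. We write $c_{q}(A)$ for the $q$th Chern form of a connection $A$.

\begin{thm}
Let $W$ be a compact oriented $2q$-manifold with boundary $Y$. Let $V\to W$ be a complex vector bundle with a connection $A$, whose restriction to $Y$ is isomorphic to $T$ with its flat connection. Then
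$$ \int_{W}c_{q}(A)\equiv\pm\Theta \pmod{\bZ}. $$
\end{thm}

The slices will provide such manifolds $W$. When $q\geq3$, Morse theory shows that $T$ extends over the slice as a flat bundle, so the integral is zero. When $q\leq 2$, small energy makes the integral small for the tangent bundle of $M_{i}$. Neither is compatible with $0<\Theta<1$.

Each ingredient has a history. The reduction to cones follows \cite{CD2}. The functions which define the slices come from the H\"ormander technique, as developed by Tian \cite{T}, Donaldson-Sun \cite{DS} and Chen-Donaldson-Sun \cite[Section 2.4]{CDS}. We need only an easy case, and we prove it. Theorem 3 is a classical computation of a Cheeger-Simons invariant \cite{CSi}, and the idea of bounding energy from below by evaluating such invariants on slices is due to Cheeger, Colding and Tian \cite{CCT}. It is known in contact topology that the link of $\bC^{q}/\Gamma$ has no Stein filling for $q\geq3$: see \cite{EKP} for projective spaces, \cite{PP} and \cite{BCS} for certain lens spaces, and \cite[Proposition 2.5]{Z} in general. The contribution here is the observation that the slices are such fillings, so that topology can replace the rigidity theorem, and that one congruence then deals with all codimensions.

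\section{Theorem 2 implies Theorem 1}

We use the basic convergence theory of Anderson, Cheeger and Colding \cite{A,Co,CC0,CC}, in the following form. Consider a sequence of based, complete Einstein manifolds $N_{i}$ of fixed dimension, with bounded Einstein constants and with a positive lower bound on the volumes of unit balls. A subsequence has a based Gromov-Hausdorff limit $Z$. A point of $Z$ is called regular if it has a Euclidean tangent cone, and singular otherwise.
\begin{itemize}
\item[(A)] The regular set is open, dense and connected, and its complement has Hausdorff codimension at least $2$. It is a smooth Riemannian manifold on which the convergence is smooth. That is, it is exhausted by open sets with embeddings $\chi_{i}$ into $N_{i}$, compatible with the Gromov-Hausdorff approximations, such that the pulled-back metrics converge in $C^{\infty}$ on compact sets.
\item[(B)] Tangent cones of $Z$ are metric cones. If $Z=\bR^{k}\times C(Y)$ and $o$ is the vertex of $C(Y)$, then each tangent cone at a point outside $\bR^{k}\times\{o\}$ has the form $\bR^{k+1}\times C(Y')$.
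\end{itemize}
If the $N_{i}$ are K\"ahler then their complex structures are parallel, so a subsequence of these converges smoothly to a parallel orthogonal complex structure $J$ on the regular set. We always pass to such a subsequence.

\begin{lem}
Suppose that a blow-up sequence converges to $X=\bR^{k}\times C(Y)$, that the singular set is $\bR^{k}\times\{o\}$, and that the regular set is flat. Then $X$, with the complex structure $J$, is a model cone.
\end{lem}

By (A), $Y$ is a closed connected manifold of some dimension $d-1\geq1$. If $d=2$ it is a circle. Its length is at most $2\pi$ by Bishop's inequality, and is not $2\pi$ because $X$ is singular. If $d>2$ then $Y$ has constant curvature $1$, so $Y=S^{d-1}/\Gamma$ for a non-trivial group $\Gamma\subset O(d)$ acting freely. In either case the holonomy of $C(Y)\setminus\{o\}$ fixes no non-zero vector. The parallel vector fields on the regular set of $X$ therefore span exactly the $\bR^{k}$ directions. Since $J$ is parallel, it preserves these directions and their orthogonal complement. So it is given by constant orthogonal complex structures on $\bR^{k}$ and $\bR^{d}$, the second commuting with the holonomy. This proves the lemma.

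\medskip

Now suppose that Theorem 1 fails. Then there are balls $B(x_{i},r_{i})\subset M_{i}$ and points $y_{i}\in B(x_{i},r_{i}/2)$ with
$$ E(x_{i},r_{i})\to0,\qquad r_{i}^{2}\,|\Riem|(y_{i})\to\infty . $$
By (\ref{basic}) the theory above applies to $(M_{i},r_{i}^{-2}g_{i},y_{i})$. Let $(Z,y)$ be the limit of a subsequence. The point $y$ is singular, by (A).

Let ${\cal C}$ be the class of limits of blow-up sequences with vanishing energy. It contains every tangent cone of $Z$ at $y$. Indeed, such a cone is a limit of dilations $a_{j}Z$ with $a_{j}\to\infty$. For fixed $j$, the space $a_{j}Z$ is the limit of $(M_{i},a_{j}^{2}r_{i}^{-2}g_{i},y_{i})$, and in these metrics the integral of $|\Riem|^{2}$ over $B(y_{i},a_{j}/2)$ tends to zero as $i\to\infty$. Since $r_{i}\leq D$, choosing $i=i(j)$ large enough gives a blow-up sequence with vanishing energy which converges to the cone. The same diagonal argument shows that any tangent cone of a member of ${\cal C}$ is in ${\cal C}$.

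Thus ${\cal C}$ contains non-Euclidean cones. Choose one, $X=\bR^{k}\times C(Y)$, with $k$ as large as possible. By (B), all points outside $\bR^{k}\times\{o\}$ are regular. The points of $\bR^{k}\times\{o\}$ are singular, since $X$ is its own tangent cone there. The regular set is flat, by (A) and vanishing energy. So $X$ is a model cone by Lemma 1, and this contradicts Theorem 2.

\section{Theorem 3 implies Theorem 2}

Let a blow-up sequence converge to a model cone $X$. By Lemma 1 we can take the complex structure of $X$ to be the limiting one. Moving the base points a bounded distance, we can assume that they converge to $(0,o)$. We can also round $l_{i}^{2}$ to an integer. From now on $M_{i}$ carries the rescaled metric, with K\"ahler form $\omega_{i}$, and $C$ denotes a constant independent of $i$. By integrality there is a Hermitian holomorphic line bundle $L_{i}\to M_{i}$ with curvature $-\sqrt{-1}\,\omega_{i}$.

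Let $z:X\to\bC^{m}$ be the projection, let $t$ be the distance to the singular set, and put $\rho^{2}=|z|^{2}+t^{2}$. Then the K\"ahler form of $X$ is $\frac{\sqrt{-1}}{2}\partial\db\rho^{2}$, and $Y=\{z=0,\ \rho=1\}$. We begin by transferring $z$ and $\rho^{2}$ to the balls $B_{i}=B(p_{i},2)$.

\begin{prop}
After passing to a subsequence and rescaling further, one can find holomorphic maps $f_{i}:B_{i}\to\bC^{m}$ and smooth functions $\phi_{i}:B_{i}\to\bR$ such that
\begin{itemize}
\item $|df_{i}|\leq C$ and $\frac{\sqrt{-1}}{2}\partial\db\phi_{i}=\omega_{i}$;
\item $(f_{i},\phi_{i})\to(z,\rho^{2})$ uniformly with respect to the Gromov-Hausdorff approximations, and smoothly on compact subsets of the regular set.
\end{itemize}
The new sequence still converges to $X$, and it has vanishing energy if the original one did.
\end{prop}

The proof uses two standard estimates (compare \cite[Proposition 2.1]{DS}). Let $P$ be the $L^{2}$ projection onto the holomorphic sections of $L_{i}$. For a smooth section $\tau$ and a holomorphic section $s$,
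\begin{equation}\label{hor}
\|\tau-P\tau\|_{L^{2}}\leq C\|\db\tau\|_{L^{2}},
\end{equation}
\begin{equation}\label{grad}
\sup\,(|s|+|\nabla s|)\leq C\|s\|_{L^{2}}.
\end{equation}
The first holds because $\Ric\geq0$, so that the Kodaira-Nakano formula gives $\Delta_{\db}\geq1$ on $L_{i}$-valued $(0,1)$-forms. For the second, put $u=|s|^{2}+|\nabla s|^{2}$. We have $\nabla^{*}\nabla s=ns$, so $\int u=(n+1)\|s\|^{2}_{L^{2}}$. Since $\Ric\geq 0$ and the curvature of $L_{i}$ is parallel, Bochner's formula gives $\Delta u\geq-b^{2}u$ with $b=b(n)$. Hence $u(x)e^{b\xi}$ is subharmonic in $(x,\xi)\in M_{i}\times\bR$. On a complete manifold with $\Ric\geq0$, the value of a non-negative subharmonic function at the centre of a ball is at most a dimensional constant times its average over the ball \cite{LS}. Together with (\ref{basic}), this gives (\ref{grad}).

\medskip

{\it The limiting line bundle.} Over the regular set of $X$, let $\Lambda$ be the trivial holomorphic line bundle, with the metric in which the generating section $\sigma_{0}$ has norm $e^{-\rho^{2}/4}$. The curvature forms of the $\chi_{i}^{*}L_{i}$ converge smoothly to that of $\Lambda$. Using radial gauges on small balls and the Arzel\`a-Ascoli theorem, we get a subsequence along which these bundles with connection converge, up to isomorphism, on compact sets. The limit is $\Lambda\otimes F$ for a flat unitary line bundle $F$.

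We remove $F$ as in \cite{DS}. Since $X$ is a cone, replacing $(\omega_{i},L_{i})$ by $(k\omega_{i},L_{i}^{k})$ leaves $X$ and $\Lambda$ unchanged up to isomorphism, and replaces $F$ by $F^{k}$. If $q\geq2$ then $F^{k}$ is trivial for $k=|\Gamma|$. If $q=1$ then $F$ is determined by its holonomy $h\in U(1)$. We choose positive integers $k_{j}$ with $h^{k_{j}}\to1$, and use the sequence $(M_{i(j)},k_{j}\omega_{i(j)})$ with $i(j)$ increasing sufficiently fast. These operations preserve the limit $X$, and vanishing energy if it holds. So we may assume that $L_{i}$ converges to $\Lambda$.

\medskip

{\it The sections.} Put $\sigma_{a}=z_{a}\sigma_{0}$ for $1\leq a\leq m$. Then $\sigma_{0},\dots,\sigma_{m}$ are holomorphic $L^{2}$ sections of $\Lambda$. Fix a smooth $\eta:\bR\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
$$ \beta_{j}=\eta(\rho/j)\ \eta(-j^{-1}\log t). $$
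These functions have compact support in the regular set, and equal $1$ on any given compact subset of it once $j$ is large. Moreover
$$ \|\db(\beta_{j}\sigma_{a})\|^{2}_{L^{2}}\leq \frac{C}{j^{2}}\Big(1+\int_{e^{-2j}}^{1}t^{2q-3}\,dt\Big)\leq\frac{C}{j}. $$
Transport $\beta_{j}\sigma_{a}$ to $M_{i}$ and extend it by zero, with $j=j(i)$ tending to infinity sufficiently slowly. We obtain sections $\tau_{a,i}$ of $L_{i}$, bounded in $L^{2}$, with $\|\db\tau_{a,i}\|_{L^{2}}\to0$. By (\ref{hor}), the holomorphic sections $s_{a,i}=P\tau_{a,i}$ converge to $\sigma_{a}$ in $L^{2}$ on compact subsets of the regular set. By elliptic regularity this convergence is smooth.

By (\ref{grad}), the $s_{a,i}$ and their first derivatives are uniformly bounded on $M_{i}$. As the regular set is dense, it follows that $|s_{0,i}|\to e^{-\rho^{2}/4}$ uniformly on bounded sets. So for large $i$ we have $|s_{0,i}|\geq C^{-1}$ on $B(p_{i},3)$, and there we define
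$$ f_{i}=\Big(\frac{s_{1,i}}{s_{0,i}},\dots,\frac{s_{m,i}}{s_{0,i}}\Big),\qquad \phi_{i}=-4\log|s_{0,i}| . $$
These have uniformly bounded derivatives and converge smoothly to $z$ and $\rho^{2}$ on the regular set. Hence they converge uniformly on $B_{i}$. The equation for $\phi_{i}$ is the formula for the curvature of $L_{i}$. This proves Proposition 1.

\medskip

{\it The slices.} Suppose that Theorem 2 is false, so that either $q\geq3$, or $q\leq2$ and the energy vanishes. By Sard's theorem we can choose regular values $w_{i}$ of $f_{i}$ with $w_{i}\to0$. (If $m=0$, the only fibre of $f_{i}$ is $B_{i}$.) In the case $q\leq2$ we can also arrange that
\begin{equation}\label{small}
\int_{f_{i}^{-1}(w_{i})}|\Riem|^{q}\to0,
\end{equation}
where $\Riem$ is still the curvature of $M_{i}$. Indeed, the co-area formula and the bound on $df_{i}$ give
$$ \int_{\bC^{m}}\Big(\int_{f_{i}^{-1}(w)}|\Riem|^{q}\Big)\,dw\leq C\int_{B_{i}}|\Riem|^{q}\to0, $$
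where for $q=1$ we use the Cauchy-Schwarz and Bishop inequalities. If $\delta_{i}\to0$ slowly enough, the average of the inner integral over $\{|w|<\delta_{i}\}$ tends to zero. We take $w_{i}$ to be a regular value in this ball at which the inner integral does not exceed its average.

Define
$$ W_{i}=\{x\in B_{i}: f_{i}(x)=w_{i},\ \phi_{i}(x)\leq1\}, $$
and let $N=\{z=0,\ \frac12\leq\rho^{2}\leq1\}\subset X$. By uniform convergence, for large $i$ the set $W_{i}$ lies in $B(p_{i},3/2)$ and so is compact. For the same reason $W_{i}\cap\{\phi_{i}\geq\frac12\}$ lies in the image under $\chi_{i}$ of any given neighbourhood of $N$. Let $\theta$ be the projection from the regular set of $X$ to $Y$. Near $N$, the map $(z,\rho^{2},\theta)$ is a diffeomorphism onto an open subset of $\bC^{m}\times\bR\times Y$, and $(f_{i}\circ\chi_{i},\phi_{i}\circ\chi_{i},\theta)$ converges to it smoothly. The inverse function theorem now gives the following, for large $i$.
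\begin{itemize}
\item $W_{i}$ is a compact complex manifold of dimension $q$, whose boundary is the regular level set $\{\phi_{i}=1\}$.
\item The collar $W_{i}\cap\{\phi_{i}\geq\frac12\}$ is the image of an embedding $e_{i}:N\to M_{i}$ with $e_{i}(Y)=\partial W_{i}$, and $\chi_{i}^{-1}\circ e_{i}$ converges smoothly to the inclusion of $N$ in $X$.
\end{itemize}
We use $e_{i}$ to identify $\partial W_{i}$ with $Y$.

\medskip

{\it The case $q\geq3$.} Fix a large $i$. We use the argument of Andreotti and Frankel \cite{AF}. A small perturbation of $\phi_{i}|_{W_{i}}$, supported in the interior, gives a strictly plurisubharmonic Morse function $\phi$, with $\phi<1$ in the interior. At a critical point its Hessian satisfies $H(v,v)+H(Jv,Jv)>0$ for $v\neq0$. A subspace on which $H$ is negative definite therefore contains no complex line, and so has real dimension at most $q$. Thus all critical points of $-\phi$ have index at least $q$. Up to homotopy, then, $W_{i}$ is obtained from $Y$ by attaching cells of dimension at least $3$.

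It follows that $W_{i}$ is connected and that $\pi_{1}(Y)\to\pi_{1}(W_{i})$ is an isomorphism. So $T$ extends to a bundle over $W_{i}$ with a flat connection $A$. Then $c_{q}(A)=0$, and Theorem 3 says that $\Theta$ is an integer. This is a contradiction.

\medskip

{\it The case $q\leq2$.} Let $V_{i}=TM_{i}|_{W_{i}}$, with the Levi-Civita connection $A_{i}$ of $M_{i}$. The metrics, complex structures and embeddings $e_{i}$ converge smoothly near $N$. Hence there are complex bundle isomorphisms $e_{i}^{*}V_{i}\cong TX|_{N}$ under which $A_{i}=A_{\infty}+\alpha_{i}$, where $A_{\infty}$ is the flat connection and $\alpha_{i}\to0$ in $C^{1}(N)$. Multiply $\alpha_{i}$ by a fixed cut-off function, equal to $0$ near $Y$ and to $1$ near the other end of $N$. This gives a connection $A_{i}'$ on $V_{i}$ to which Theorem 3 applies. Its curvature tends to zero uniformly on the collar, and elsewhere it agrees with $A_{i}$. So by (\ref{small})
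$$ \min(\Theta,1-\Theta)\leq\Big|\int_{W_{i}}c_{q}(A'_{i})\Big|\leq C\int_{W_{i}}|\Riem|^{q}+o(1)\to0 . $$
This contradiction completes the deduction of Theorem 2.

\section{Proof of Theorem 3: A Chern number}

The integral depends only on $V$ and on the restriction of $A$ to $Y$. For if $A'$ has the same restriction, Chern-Weil theory writes $c_{q}(A')-c_{q}(A)$ as the derivative of a form containing the factor $A'-A$. This form restricts to zero on $Y$, and Stokes' theorem applies.

We have $T=\underline{\bC}^{m}\oplus T'$, where the first summand is trivial and $T'=TC(Y)|_{Y}$. Extend the Hermitian metric of $T$ to $V$. A generic section of a bundle of complex rank greater than $q$ over $W$ has no zeros, since $\dim_{\bR}W=2q$. We can therefore extend the $m$ standard sections of $\underline{\bC}^{m}$, one after another, to orthonormal sections of $V$. This gives $V=\underline{\bC}^{m}\oplus V'$, where $V'$ has rank $q$ and restricts to $T'$. By the previous paragraph we may assume that $A$ is the sum of the trivial connection and a unitary connection $A'$ on $V'$ which extends the flat connection of $T'$. Then $c_{q}(A)=c_{q}(A')$ is the Euler form of $A'$.

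Recall Chern's transgression of the Euler form \cite{Ch,CSi}. On the unit sphere bundle $\pi:S(V')\to W$ there is a $(2q-1)$-form $\psi$, depending naturally on the connection, with $d\psi=-\pi^{*}c_{q}(A')$. On each fibre it is the round volume form of total mass $1$. For a trivial connection it is the pull-back of that volume form from $S^{2q-1}$.

The unit radial vector field of $C(Y)$ is a section $\nu$ of $T'$. Extend it to a section of $V'$ with non-degenerate zeros, and let $\ell\in\bZ$ be their number, counted with signs. Pull back $\psi$ by $\nu/|\nu|$ and apply Stokes' theorem on the complement of small balls about the zeros. As the balls shrink we obtain
$$ \int_{W}c_{q}(A')=\ell-\int_{Y}\nu^{*}\psi . $$
In a local parallel unitary frame of $T'$, the section $\nu$ is a local isometry from $Y$ to $S^{2q-1}$. As $Y$ is connected, the last integral is $\pm\Vol(Y)/\Vol(S^{2q-1})=\pm\Theta$. This proves Theorem 3, and with it Theorems 2 and 1.

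\section{Discussion}

\begin{enumerate}
\item Both this proof and that of \cite{CD2} start from (A) and (B). After that, \cite{CD2} quotes Cheeger-Colding-Tian theory for the complex splitting of the cones, a theorem of Cheeger \cite{C} for $q=1$, and \cite[Theorem 8.1]{CCT} for $q=2$. For $q\geq3$ it combines the $\db$-theory of product domains \cite{CS}, a non-linear iteration on shrinking domains, and a meromorphic extension argument. None of these is used above. Their place is taken by one linear projection on a compact manifold, the Morse index bound and the Gauss-Bonnet formula. We do not recover the auxiliary rigidity theorem of \cite{CD2}, which has its own interest.

\item Integrality enters only through (\ref{basic}) and Proposition 1. Theorem 1 is false if it is replaced by a non-collapsing condition alone, because Ricci-flat metrics on the crepant resolution of $\bC^{3}/\bZ_{3}$ can then bubble off \cite[Section 4]{CD1}. In that example $W$ contains a projective plane, so there is no potential $\phi$. It is also simply connected, so $T$ does not extend as a flat bundle. The volume estimate of Cheeger and Naber \cite{CN} needs no integrality, and so is a different kind of statement from Theorem 1.

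\item The energy hypothesis is needed when $q=2$, where cells of dimension $2$ can kill the fundamental group of $Y$. The Eguchi-Hanson metric on the affine quadric is an example. There $\Theta=\frac12$ and the integral of $c_{2}$ is $\frac32$, in agreement with Theorem 3.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{A} M. T. Anderson, {\it Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990), 429--445.

\bibitem{AF} A. Andreotti and T. Frankel, {\it The Lefschetz theorem on hyperplane sections}, Ann. of Math. 69 (1959), 713--717.

\bibitem{BCS} J. Bowden, D. Crowley and A. Stipsicz, {\it The topology of Stein fillable manifolds in high dimensions I}, arXiv:1306.2746.

\bibitem{CS} D. Chakrabarti and M.-C. Shaw, {\it The Cauchy-Riemann equations on product domains}, Math. Ann. 349 (2011), 977--998.

\bibitem{C} J. Cheeger, {\it Integral bounds on curvature, elliptic estimates and rectifiability of singular sets}, Geom. Funct. Anal. 13 (2003), 20--72.

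\bibitem{CC0} J. Cheeger and T. H. Colding, {\it Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem{CC} J. Cheeger and T. H. Colding, {\it On the structure of spaces with Ricci curvature bounded below, I and II}, J. Differential Geom. 46 (1997), 406--480, and 54 (2000), 13--35.

\bibitem{CCT} J. Cheeger, T. H. Colding and G. Tian, {\it On the singularities of spaces with bounded Ricci curvature}, Geom. Funct. Anal. 12 (2002), 873--914.

\bibitem{CN} J. Cheeger and A. Naber, {\it Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. 191 (2013), 321--339.

\bibitem{CSi} J. Cheeger and J. Simons, {\it Differential characters and geometric invariants}, Lecture Notes in Math. 1167, Springer (1985), 50--80.

\bibitem{CD1} X.-X. Chen and S. K. Donaldson, {\it Volume estimates for K\"ahler-Einstein metrics: the three dimensional case}, arXiv:1104.0270.

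\bibitem{CD2} X.-X. Chen and S. K. Donaldson, {\it Volume estimates for K\"ahler-Einstein metrics and rigidity of complex structures}, J. Differential Geom. 93 (2013), 191--201; arXiv:1104.4331.

\bibitem{CDS} X.-X. Chen, S. K. Donaldson and S. Sun, {\it K\"ahler-Einstein metrics on Fano manifolds, II: limits with cone angle less than $2\pi$}, J. Amer. Math. Soc. 28 (2015), 199--234.

\bibitem{Ch} S.-S. Chern, {\it A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds}, Ann. of Math. 45 (1944), 747--752.

\bibitem{Co} T. H. Colding, {\it Ricci curvature and volume convergence}, Ann. of Math. 145 (1997), 477--501.

\bibitem{DS} S. K. Donaldson and S. Sun, {\it Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014), 63--106.

\bibitem{EKP} Y. Eliashberg, S. S. Kim and L. Polterovich, {\it Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. 10 (2006), 1635--1747.

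\bibitem{LS} P. Li and R. Schoen, {\it $L^{p}$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. 153 (1984), 279--301.

\bibitem{PP} P. Popescu-Pampu, {\it On the cohomology rings of holomorphically fillable manifolds}, arXiv:0712.3484.

\bibitem{T} G. Tian, {\it On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. 101 (1990), 101--172.

\bibitem{Z} Z. Zhou, {\it On fillings of contact links of quotient singularities}, arXiv:2208.06086.

\end{thebibliography}

\end{document}
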